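\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\title{Markoff--Lagrange spectrum of hyperbolic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{abstract}
Yoccoz asked whether the minimum of a typical dynamical Markoff or Lagrange spectrum comes from a periodic orbit, and Moreira proved this for horseshoes on surfaces.
We prove it for all locally maximal hyperbolic sets of positive entropy, in every dimension, for an open, dense and prevalent set of smooth functions.
We also show that the entropy of the orbits staying below a given level is typically a continuous function of the level, and that it becomes positive exactly at the smallest accumulation point of the Lagrange spectrum.
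The proofs use that a typical function orders each set of zero entropy almost like a cylinder order.
\end{abstract}
\maketitle

\section{Introduction}
Let $T$ be a $C^2$ diffeomorphism of a compact Riemannian manifold~$X$ with distance~$d$, and let $\Lambda$ be a locally maximal hyperbolic set of positive topological entropy, e.g.\ a horseshoe, or the whole manifold if $T$ is Anosov.
The \emph{Markoff} and \emph{Lagrange spectra} of a continuous function $f: X \to \mathbb{R}$ are
\[
\begin{aligned}
\cM_f & := \{s_f(y) \,:\, y \in \Lambda\}, & \mbox{with} \quad s_f(y) & := \sup\nolimits_{n\in\mathbb{Z}} f(T^ny), \\
\cL_f & := \{\ell_f(y) \,:\, y \in \Lambda\}, & \mbox{with} \quad \ell_f(y) & := \limsup\nolimits_{n\to\infty} f(T^ny);
\end{aligned}
\]
see \cite{MR17}.
We have $\cL_f \subseteq \cM_f$, and we set $\Lambda_t := \{y \in \Lambda : s_f(y) \le t\}$.
The classical spectra arise in this way from continued fractions.
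By Markoff's theorem, they start with the isolated point~$\sqrt{5}$, and their part below the smallest accumulation point~$3$ comes from periodic sequences; see \cite{CF89}.

Yoccoz asked whether the minimum of typical dynamical spectra is given by a periodic orbit.
For horseshoes on surfaces, Moreira \cite{Moreira20} showed that, for an open and dense set of functions, the two minima coincide, are isolated and come from a periodic orbit.
On surfaces, stable and unstable manifolds are curves, and $f$ is monotone along them near most points.
This is also the basis of the continuity theorem of Cerqueira, Matheus and Moreira \cite{CMM18} for the Hausdorff dimension of~$\Lambda_t$; see \cite{Urbanski86} for circle maps.
In higher dimension, there is no such monotonicity and orbits separate at several different rates, and to our knowledge the question was open there.
The analogous problem for ergodic averages instead of suprema was posed in \cite{YH99}, and solved for Lipschitz functions and expanding maps in \cite{Contreras16}.

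We answer Yoccoz's question in every dimension, without perturbing~$T$ and without any condition on the size of~$\Lambda$ or on the rates of expansion.
The answer holds in the measure-theoretic sense as well as in the topological one: there is a finite-dimensional space $\cP$ of smooth functions such that, for \emph{every} $f \in C^2(X)$ and Lebesgue almost every $g \in \cP$, the minimum of $\cM_{f+g}$ is isolated and attained on a single periodic orbit.

Our approach comes from the work of Kaneko and Steiner \cite{KS23} on one-sided shifts.
They replace $f$ by a \emph{cylinder order}, i.e., an order in which the comparison of two points is not affected by moving them by less than their distance \cite[Lemma~2]{KS23}.
They cut an extremal word at its returns to the top cylinder, transfer the order to the resulting blocks, and obtain the isolated points of the spectrum by repeating the smallest block.
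We show that a typical function induces a cylinder order on each set of zero entropy, up to an arbitrarily small loss in the exponent.
We then cut an extremal orbit at its returns to a small ball around its highest point.
In the two-sided setting, the value at a junction depends on both adjacent blocks, but it does so additively, and this suffices to find a block whose repetition lowers the supremum.
Sets of positive entropy are excluded by a separate counting argument.

In Section~\ref{sec:typical}, we define typical functions and show that almost all functions are typical.
The continuity of the entropy of~$\Lambda_t$ is proved in Section~\ref{sec:entropy}.
The main result, on the smallest element of the spectra, is in Section~\ref{sec:min}.
In Section~\ref{sec:acc}, we describe $\cL_f$ up to its smallest accumulation point, which gives an analogue of Markoff's theorem.
Examples are discussed in Section~\ref{sec:examples}.

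\section{Typical functions} \label{sec:typical}
Let $L \ge 2$ be a Lipschitz constant for $T$ and~$T^{-1}$.
We use the following standard properties of~$\Lambda$, which hold with suitable constants $C \ge 1$, $1/L \le \lambda < 1$ and $\eps_0, \delta_0 > 0$; see \cite[Sections~6.4 and~18.1]{KH95} and \cite[Chapter~1]{Pilyugin99}.
\begin{itemize}
\item[(H1)]
The tangent bundle over $\Lambda$ has a continuous invariant splitting $E^s \oplus E^u$ with $\|DT^j|_{E^s}\| \le C\lambda^j$ and $\|DT^{-j}|_{E^u}\| \le C\lambda^j$ for all $j \ge 0$.
\item[(H2)]
If $y,z \in \Lambda$ and $d(T^jy,T^jz) \le \eps_0$ for all $|j| \le n$, then $d(y,z) \le C\lambda^n$.
In particular, $T$ is expansive on~$\Lambda$.
\item[(H3)]
Let $(y_i, Ty_i, \dots, T^{k_i}y_i)_{i\in\mathbb{Z}}$, $k_i \ge 1$, be orbit segments in~$\Lambda$ with $d(T^{k_i}y_i, y_{i+1}) \le \delta \le \delta_0$ for all~$i$.
Then there are $p_i \in \Lambda$ with $p_{i+1} = T^{k_i}p_i$ and
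\[
d(T^jp_i, T^jy_i) \le C \delta \lambda^{\min(j,k_i-j)} \quad \mbox{for all}\ 0 \le j \le k_i.
\]
If all segments are equal, then so are all~$p_i$; we say that we \emph{close} the segment.
\end{itemize}

By an \emph{invariant set}, we mean a compact set $Y \subseteq \Lambda$ with $TY = Y$.
Its topological entropy is denoted by $h(Y)$, with $h(\emptyset) = 0$, and we set $d_n(y,z) := \max_{0\le j<n} d(T^jy,T^jz)$.
By expansivity, a nonempty invariant set carries an ergodic measure of maximal entropy, and $h(Y)$ is the infimum over~$n$ of $\frac{1}{n}$ times the logarithm of the number of elements of $\bigvee_{j<n} T^{-j}\mathcal{U}$ needed to cover~$Y$, for a fixed fine open cover~$\mathcal{U}$; see \cite[Chapters~7 and~8]{Walters82}.
Hence $h$ is \emph{upper semicontinuous}: for each $\tau > 0$, all invariant sets in some neighborhood of~$Y$ have entropy less than $h(Y)+\tau$.
By~(H2), the upper box dimension of~$Y$ is at most $2h(Y)/\log(1/\lambda)$.

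Set $\rho := \eps_0/4$, let $F \subseteq \Lambda$ be a finite $\rho$-dense subset, and fix integers $Q, K \ge 2$ such that
\begin{equation} \label{e:QK}
(\#F)^2 \lambda^Q \le 1/4, \qquad (\#F)^{2Q} L^{Q^2} \le 2^K, \qquad L \lambda^K < 1.
\end{equation}
We call $f \in C^2(X)$ \emph{typical} if it satisfies the following two conditions.
\begin{itemize}
\item[(T1)]
For all large~$n$, with $k = \lfloor n/K \rfloor$, there are no points $y_0, \dots, y_Q \in \Lambda$ of mutual distance at least $\rho L^{-k}$ such that
\[
|f(y_i) - f(y_0)| \le \lambda^n \quad \mbox{and} \quad d(T^jy_i, T^jy_0) \le \rho \quad \mbox{for all}\ 1 \le i \le Q,\ k < |j| \le n.
\]
\item[(T2)]
For each invariant set $Y$ with $h(Y) = 0$ and each $\eps > 0$, there is $c > 0$ such that
\[
|f(y) - f(z)| \ge c\, d(y,z)^{1+\eps} \quad \mbox{for all}\ y,z \in Y.
\]
\end{itemize}
By~(T2), $f$ defines a total order on~$Y$, and the order of $y$ and~$z$ persists when they are moved by less than a constant times $d(y,z)^{1+\eps}$.
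This is our substitute for cylinder orders.
It is an instance of the H\"older embedding theorems for sets of small dimension, see \cite{HK99}, and a condition of this kind is also used in \cite{Moreira20}.
Condition~(T1) says that the value of~$f$ and the outer part of an orbit segment leave only boundedly many choices for its central part.

We embed $X$ smoothly in some $\mathbb{R}^D$, and let $\cP$ be the space of polynomials on $\mathbb{R}^D$ of degree at most~$Q$.

\begin{theorem} \label{t:typical}
For every $f \in C^2(X)$, the function $f+g$ is typical for Lebesgue almost every $g \in \cP$.
\end{theorem}

The proof relies on an interpolation estimate.

\begin{lemma} \label{l:interpol}
Let $B$ be a ball in~$\cP$, $1 \le I \le Q$, and let $z_0, \dots, z_I \in X$ have mutual distance at least $\sigma \in (0,1]$.
Then the set of $g \in B$ with $|(f{+}g)(z_i) - (f{+}g)(z_0)| \le \theta$ for all $1 \le i \le I$ has measure $O\big((\theta \sigma^{-I})^I\big)$, uniformly in the points, in $\sigma$ and in~$\theta$.
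\end{lemma}

\begin{proof}
The Euclidean distance on $X$ is equivalent to~$d$, thus the polynomials
\[
g_i(z) = \prod_{j\ne i} \frac{\langle z-z_j, z_i-z_j\rangle}{\|z_i-z_j\|^2} \qquad (1 \le i \le I)
\]
have norm $O(\sigma^{-I})$.
The linear map $g \mapsto (g(z_i)-g(z_0))_{1\le i\le I}$ sends them to the standard basis of~$\mathbb{R}^I$.
Its $I$ singular values are therefore bounded below by a constant times~$\sigma^I$, which gives the bound for the preimage of a cube of side~$2\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:typical}]
It suffices to consider $g$ in a ball~$B$, where the functions $f+g$ have a common Lipschitz constant.

We start with (T1).
For each word $\omega = \omega_{-n} \cdots \omega_n$ over~$F$, choose a point $z_\omega \in \Lambda$ with $d(T^jz_\omega, \omega_j) \le 2\rho$ for all $|j| \le n$, if there is one.
Suppose that $y_0,\dots,y_Q$ violate (T1) for $f+g$ and some large~$n$.
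Then there are words $\omega^0, \dots, \omega^Q$ that agree at all positions $k < |j| \le n$ and satisfy $d(T^jy_i, \omega^i_j) \le 2\rho$ for $|j| \le n$.
By~(H2), we have $d(y_i, z_{\omega^i}) \le C\lambda^n$.
Since $L\lambda^K < 1$, the points $z_{\omega^i}$ have mutual distance at least $\rho L^{-k}/2$, and their values under $f+g$ differ by at most~$n\lambda^n$.
There are at most $(\#F)^{2n+1+Q(2k+1)}$ such tuples of words.
By Lemma~\ref{l:interpol} and~\eqref{e:QK}, the set of $g \in B$ for which (T1) fails at~$n$ has thus measure
\[
O\big((\#F)^{2n+2Qk}\, n^Q \lambda^{Qn} L^{Q^2k}\big) = O(n^Q 2^{-n}),
\]
and the Borel--Cantelli lemma gives (T1) for almost all~$g$.

For (T2), let $\eps \in (0,1]$, and let $Z$ be an invariant set of upper box dimension less than $\eps/12$.
For large~$j$, it has a $2^{-3j}$-dense subset with at most $2^{j\eps/4}$ elements.
By Lemma~\ref{l:interpol} with $I = 1$, the set of $g \in B$ such that the values of $f+g$ at two of these elements of distance at least $2^{-j-1}$ differ by at most $2^{-j(1+\eps)}$ has measure $O(2^{j\eps/2}\, 2^{-j\eps})$.
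For almost all~$g$, this happens only for finitely many~$j$.
Then, for all large~$j$, the values at any $y,z \in Z$ with $d(y,z) \ge 2^{-j}$ differ by at least $2^{-j(1+\eps)} - O(2^{-3j})$, hence the inequality in~(T2) holds on~$Z$.
We apply this to all rational~$\eps$ and to the countable family of maximal invariant subsets of finite unions of closed balls taken from a countable base.
By upper semicontinuity, each invariant set of zero entropy lies in members of this family of arbitrarily small box dimension, which proves~(T2).
\end{proof}

\section{Entropy of $\Lambda_t$} \label{sec:entropy}
We now show that positive entropy cannot appear suddenly.

\begin{theorem} \label{t:entropy}
Let $f$ be typical.
Then the function $t \mapsto h(\Lambda_t)$ is continuous on~$\mathbb{R}$.
\end{theorem}

Suppose that $h := h(\Lambda_t) > 0$, and let $\mu$ be an ergodic measure on $\Lambda_t$ of entropy~$h$.
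The theorem of Brin and Katok \cite{BK83} states that $\lim_{\eps\to0} \liminf_{n\to\infty} -\frac{1}{n} \log \mu\{z : d_n(y,z) \le \eps\} = h$ for almost all~$y$, and by~(H2) we can take $\eps = \eps_0$ instead of the limit.
For each $\tau > 0$, there are thus sets $G \subseteq \Lambda_t$ of measure arbitrarily close to~$1$ such that
\begin{equation} \label{e:BK}
\mu\{z \,:\, d_n(y,z) \le \eps_0\} \le e^{-n(h-\tau)} \quad \mbox{for all $y \in G$ and all $n \ge n_0(G)$}.
\end{equation}
The main step is to show that almost all orbits approach the level~$t$ slowly.

\begin{lemma} \label{l:slow}
For $\mu$-almost all~$y$, we have $\inf_{n\in\mathbb{Z}} \lambda^{-|n|} (t - f(T^ny)) > 0$.
\end{lemma}

\begin{proof}
Let $S_n = \{y \in \Lambda_t : f(T^ny) \ge t - \lambda^n\}$, $k = \lfloor n/K \rfloor$, and $0 < \tau < h/(4K)$.
For large~$n$, we can cover $\Lambda_t$ by at most $e^{(n-k)(h+\tau)}$ sets of $d_{n-k}$-diameter at most~$\rho$.
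Let $U, U'$ be two of them, and $V = S_n \cap U \cap T^{-(n+k+1)}U'$.
Any two points of $T^nV$ stay $\rho$-close at all times $k < |j| \le n$, and their values under $f$ differ by at most~$\lambda^n$.
By~(T1), $T^nV$ is covered by $Q$ balls of radius $\rho L^{-k}$.
Hence $V$ is a union of $Q$ sets of $d_{2n+1}$-diameter at most $2\rho \le \eps_0$, and \eqref{e:BK} gives that
\[
\mu(S_n \cap G) \le Q\, e^{2(n-k)(h+\tau)} e^{-2n(h-\tau)} \le Q\, e^{4n\tau-2kh}.
\]
This is summable, thus almost every point lies in only finitely many~$S_n$.
By Poincar\'e recurrence, we obtain in particular that $\mu(f^{-1}(t)) = 0$, hence the infimum over $n \ge 0$ is positive almost everywhere.
Since (T1) is symmetric in time, the same holds for $n \le 0$.
\end{proof}

The lemma allows us to build horseshoes strictly below~$t$, in the manner of Katok \cite{Katok80}.

\begin{proof}[Proof of Theorem~\ref{t:entropy}]
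The function is nondecreasing, and it is right continuous by upper semicontinuity because $\Lambda_t = \bigcap_{t'>t} \Lambda_{t'}$.
For left continuity, we can assume that $h = h(\Lambda_t) > 0$.
Let $0 < \tau < h/2$, and let $G$ be as in~\eqref{e:BK}.
By Lemma~\ref{l:slow}, there is $c > 0$ such that, for every $\delta > 0$, some set $R \subseteq G$ of positive measure and diameter at most~$\delta$ satisfies
\[
f(T^ny) \le t - c\lambda^{|n|} \quad \mbox{for all}\ y \in R,\ n \in \mathbb{Z}.
\]
We take $\delta \le \delta_0$ with $C\delta \le \eps_0/4$ and $C\delta \operatorname{Lip}(f) \le c/2$.
By ergodicity, $\mu(R \cap T^{-k}R) \ge \mu(R)^2/2$ for infinitely many~$k$.
If such a $k$ is large, then \eqref{e:BK} shows that a maximal subset $W$ of $R \cap T^{-k}R$ with mutual $d_k$-distances greater than $\eps_0$ has at least $e^{k(h-2\tau)}$ elements.
For $y \in W$, both $y$ and $T^ky$ lie in~$R$, thus
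\[
f(T^jy) \le t - c \lambda^{\min(j,k-j)} \quad \mbox{for all}\ 0 \le j \le k.
\]
By~(H3), every two-sided sequence of these segments is followed by an orbit in~$\Lambda_{t'}$, where $t' = t - c\lambda^k/2$.
Orbits following different segments become at least $\eps_0/2$ apart, hence $h(\Lambda_{t'}) \ge \frac{1}{k} \log \#W \ge h - 2\tau$.
\end{proof}

\section{Smallest element of $\cM_f$} \label{sec:min}
Since $s_f$ is lower semicontinuous, $\cM_f$ has a smallest element~$t_0$.
The next theorem, together with Theorem~\ref{t:typical}, answers Yoccoz's question.
A Borel subset of $C^\nu(X)$ is \emph{prevalent} in the sense of \cite{HSY92} if it contains almost every point of each translate of some finite-dimensional subspace.

\begin{theorem} \label{t:main}
Let $f$ be typical.
Then there are a periodic orbit $\Gamma$ and $\delta > 0$ such that
\begin{equation} \label{e:main}
\Lambda_t = \Gamma \quad \mbox{for all}\ t_0 \le t \le t_0+\delta.
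\end{equation}
In particular, $t_0 = \min \cM_f = \min \cL_f$ is isolated in both spectra.

\smallskip
The functions satisfying \eqref{e:main} for some $\Gamma$ and $\delta$ form an open and dense subset of $C^\nu(X)$ for all $0 \le \nu \le \infty$, and a prevalent subset for all $2 \le \nu \le \infty$.
\end{theorem}

Most of the work lies in the following proposition, which produces a block whose repetition lies strictly below a given orbit.

\begin{proposition} \label{p:main}
Let $f$ be typical, and let $Y$ be an infinite invariant set with $h(Y) = 0$.
Let $x$ be the point where $f|_Y$ attains its maximum~$t$, and assume that $x$ lies in every nonempty invariant subset of~$Y$.
Then there are periodic points $p \in \Lambda$, arbitrarily close to~$x$, with $s_f(p) < t$.
\end{proposition}

By the assumption, every forward or backward orbit in $Y$ comes arbitrarily close to~$x$ infinitely often.
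For small $r > 0$, we set
\[
\gamma := \frac{\log(1/\lambda)}{8\log L} \le \frac{1}{8}, \qquad m(r) := \Big\lfloor \frac{\log(1/r)}{8\log L} \Big\rfloor,
\]
so that $L^{m(r)} \le r^{-1/8}$ and $\lambda^{m(r)} = O(r^\gamma)$.
When $x$ is not periodic, we need balls around~$x$ without fast returns.

\begin{lemma} \label{l:radius}
If $x$ is not periodic, then there are arbitrarily small $r > 0$ such that $r = d(y_0,x)$ for some $y_0$ in the orbit of~$x$, and
\begin{equation} \label{e:noreturn}
d(T^jx,x) \ge r^{1/2} \quad \mbox{for all}\ 1 \le |j| \le m(r).
\end{equation}
\end{lemma}

\begin{proof}
The distance from $x$ to other points of its orbit takes arbitrarily small values~$r$.
Suppose that \eqref{e:noreturn} fails for such an~$r$ and some~$j$.
Then $r^{1/2} \le L^{-4|j|}$, and closing the segment between $x$ and $T^jx$ gives a periodic point~$q$, of least period $n \le |j|$, with $d(q,x) \le Cr^{1/2} \le CL^{-4n}$.
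Since $x$ is not periodic, $n$ is large when $r$ is small.

By expansivity, we have $d(T^{in}x,q) > \eps_0L^{-n}$ for some $i \in \mathbb{Z}$.
The maps $T^{\pm n}$ multiply the distance to~$q$ by at most~$L^n$, thus some $y_0$ in the orbit of~$x$ satisfies $2CL^{-4n} < d(y_0,q) \le 2CL^{-3n}$.
For $r' = d(y_0,x)$, we get $L^{-4n} \le r' \le 3CL^{-3n}$ and hence $m(r') \le n/2$.
For $1 \le |i| \le n/2$, the points $q$ and $T^iq$ are distinct and of period~$n$, so $d(T^iq,q) > \eps_0L^{-n}$ by expansivity.
Therefore,
\[
d(T^ix,x) \ge \eps_0L^{-n} - 2CL^{n/2-4n} \ge (r')^{1/2}
\]
when $n$ is large, i.e., $r'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Throughout, $r$ is sufficiently small, and constants do not depend on $r,i,j$.
By (T2) with $\eps = \gamma^2$, we have
\begin{equation} \label{e:margin}
f(y) \le t - c\, d(y,x)^{1+\gamma^2} \quad \mbox{for all}\ y \in Y.
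\end{equation}
We identify points near~$x$ with tangent vectors at~$x$ via the exponential map, and we write $v = v^s + v^u$ according to~(H1), $\varphi = D_xf$, $A_j = D_xT^j$.
Since $T$ and $f$ are~$C^2$, we have
\begin{equation} \label{e:linear}
\exp_{T^jx}^{-1}(T^jv) = A_jv + O(L^{2|j|}|v|^2), \qquad f(v) = t + \varphi(v) + O(|v|^2),
\end{equation}
whenever $L^{|j|}|v|$ is small; the first estimate follows by induction on~$|j|$.

\smallskip
Assume first that $x$ is not periodic.
Take $r$ and $y_0$ from Lemma~\ref{l:radius}, and $m = m(r)$.
Let $y_0, y_1, \dots$ be the successive visits of the forward orbit of $y_0$ to the ball of radius $2r$ around~$x$, with $y_{i+1} = T^{k_i}y_i$.
By~\eqref{e:noreturn}, we have
\begin{equation} \label{e:far}
d(T^jy_i,x) \ge r^{1/2} - 2r^{7/8} \ge r^{1/2}/2 \quad \mbox{for all}\ 1 \le |j| \le m,
\end{equation}
in particular $k_i > m$.
Closing the block from $y_i$ to $y_{i+1}$ gives a periodic point~$p_i$ with $d(T^jp_i,T^jy_i) = O(r\lambda^{\min(j,k_i-j)})$ for $0 \le j \le k_i$.
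We have $f(T^jp_i) < t$ for all $0 < j < k_i$.
Indeed, if $\min(j,k_i{-}j) \le m$, then the error is $O(r)$, while \eqref{e:far} holds for $T^jy_i$, seen as an iterate of $y_i$ or~$y_{i+1}$.
Otherwise, the error is $O(r^{1+\gamma})$ and $d(T^jy_i,x) \ge 2r$.
In both cases, the error is much smaller than the margin in~\eqref{e:margin}.
It remains to find an~$i$ with $f(p_i) < t$.

Since $d(T^mp_i,T^my_i) = O(r)$, we get $A_m(p_i-y_i) = O(r)$ from~\eqref{e:linear}, and thus $(p_i-y_i)^u = O(r^{1+\gamma})$ by~(H1).
In the same way, $(p_i-y_{i+1})^s = O(r^{1+\gamma})$.
With $a_i = \varphi(y_i^u)$ and $b_i = \varphi(y_i^s)$, this gives
\[
f(p_i) - t = a_i + b_{i+1} + O(r^{1+\gamma}), \qquad f(y_{i+1}) - t = a_{i+1} + b_{i+1} + O(r^2).
\]
Suppose that $f(p_i) \ge t$ for all~$i$.
Then there is a constant $C_1 \ge 1$ such that
\begin{equation} \label{e:descent}
a_{i+1} \le a_i - \big(t - f(y_{i+1})\big) + C_1 r^{1+\gamma} \quad \mbox{for all}\ i \ge 0.
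\end{equation}
Let $\Omega$ be the union of the closed intervals of radius $C_1r^{1+\gamma}$ centered at the~$a_i$.
As $Y$ has box dimension zero, it is covered by $O(r^{-\gamma/2})$ balls of radius~$r^{1+\gamma}$.
Hence $\Omega$ has total length $O(r^{1+\gamma/2})$ and finitely many components.
By~\eqref{e:descent}, $a_{i+1}$ never lies in a component to the right of that of~$a_i$.
The point $y_0$ is recurrent, thus $d(y_{i+1},x) \ge r/2$ for infinitely many~$i$.
For these~$i$, we have $t - f(y_{i+1}) \ge c (r/2)^{1+\gamma^2}$, which is much larger than $r^{1+\gamma/2}$, so $a_{i+1}$ lies in a component to the left of that of~$a_i$.
This cannot happen infinitely often, hence $s_f(p_i) < t$ for some~$i$.

\smallskip
Assume now that $x$ lies on a periodic orbit $\Gamma$ of length~$n$.
Fix $z \in Y \setminus \Gamma$, write $z_j = T^jz$, and let $a < 0 < b$ be the times closest to~$0$ with $d(z_a,x) \le r$, $d(z_b,x) \le r$.
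Then $\min(|a|,b) \ge 8m(r) - O(1)$.
Let $m$ and $l$ be the largest multiples of~$n$ with $m \le m(r)$ and $L^l \le r^{-\gamma/2}$.
We have $l \le m$, $\lambda^m = O(r^\gamma)$ and $\lambda^l = O(r^{4\gamma^2})$.
We will close the block from $y = z_{a+l}$ to $y' = z_{b-l}$, which has length $k = b-a-2l > 2m$.

For multiples $j$ of~$n$ with $0 < j \le 2m$, we get from~\eqref{e:linear} that
\[
r < |z_{a+j}| = |A_jz_a^u| + O(\lambda^jr + r^{3/2}).
\]
Taking a fixed large~$j$, we see that $|z_a^u|$ is at least a constant times~$r$.
Consequently, $|z_{a+j}|$ is at least a constant times $r^{1-4\gamma^2}$ when $l \le j \le 2m$, and \eqref{e:margin} gives $c_1 > 0$ with
\begin{equation} \label{e:margin2}
f(T^jy) \le t - c_1 r^{1-3\gamma^2} \quad \mbox{for all multiples $j$ of $n$ with $0 \le j \le m$}.
\end{equation}

Since $|y|, |y'| \le r^{1-\gamma/2}$, closing the block gives a periodic point~$p$ with
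\[
d(T^jp,T^jy) = O\big(r^{1-\gamma/2} \lambda^{\min(j,k-j)}\big) \quad \mbox{for all}\ 0 \le j \le k.
\]
For $m \le j \le k-m$, this is $O(r^{1+\gamma/2})$ while $d(T^jy,x) > r$, thus $f(T^jp) < t$ by~\eqref{e:margin}.
By symmetry in time, it only remains to consider $0 \le j \le m$.
If $n$ does not divide~$j$, then $T^jp$ is close to a point of $\Gamma \setminus \{x\}$, hence $f(T^jp) < t$.

Let $j \le m$ be a multiple of~$n$.
When \eqref{e:linear} is applied to $p$, $y$ or $y'$ for at most $m$ steps, or $f$ is expanded at the resulting points, all error terms are~$O(r)$.
We have thus $A_m(p-y) = O(r)$ and $A_{-m}(p-y') = O(r)$, which imply $A_j(p-y)^u = O(r)$ and $(p-y')^s = O(r)$.
Moreover, $y^s = O(r)$ and $(y')^s = A_{-l}z_b^s + O(r)$.
Therefore, $T^jp - T^jy = A_{j-l}z_b^s + O(r)$ and
\[
f(T^jp) = f(T^jy) + \varphi(A_{j-l}z_b^s) + O(r).
\]
For $j \ge l$, we have $A_{j-l}z_b^s = O(r)$.
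For $j < l$, we have $A_{j-l}z_b^s = z_{b+j-l} + O(r)$, thus $\varphi(A_{j-l}z_b^s) = f(z_{b+j-l}) - t + O(r) \le O(r)$.
In both cases, \eqref{e:margin2} gives $f(T^jp) < t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\Lambda_t$ is empty for $t < t_0$, we have $h(\Lambda_{t_0}) = 0$ by Theorem~\ref{t:entropy}.
By~(T2), there is a unique $x \in \Lambda_{t_0}$ with $f(x) = t_0$.
The maximum of $f$ on any nonempty invariant subset of $\Lambda_{t_0}$ equals~$t_0$, so this subset contains~$x$.
If $\Lambda_{t_0}$ were infinite, then Proposition~\ref{p:main} would contradict the minimality of~$t_0$.
Hence $\Lambda_{t_0}$ is finite and consists of the periodic orbit $\Gamma$ of~$x$.
By expansivity, $\Gamma$ has a neighborhood containing no other orbit of~$\Lambda$.
This neighborhood contains $\Lambda_{t_0+\delta}$ for small~$\delta$, which proves~\eqref{e:main}.

If a continuous function $f$ satisfies \eqref{e:main} and $\sup |f'-f| \le \delta/4$, then $s_{f'}(y) \le \max_\Gamma f' + \delta/2$ implies $y \in \Gamma$.
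The property is thus open in the $C^0$ topology.
Density and prevalence follow from Theorem~\ref{t:typical} and from the density of $C^\infty(X)$ in $C^\nu(X)$.
\end{proof}

\section{Smallest accumulation point of $\cL_f$} \label{sec:acc}
For typical~$f$, Theorems~\ref{t:entropy} and~\ref{t:main} show that
\[
t_1 := \max\{t \,:\, h(\Lambda_t) = 0\}
\]
exists and is larger than~$t_0$.
It plays the role of the number~$3$ in the classical spectrum.

\begin{theorem} \label{t:acc}
Let $f$ be typical.
Then $t_1$ is the smallest accumulation point of~$\cL_f$.
Each element of $\cL_f$ below $t_1$ is the value of $s_f$ on exactly one periodic orbit, and $\cL_f \cap (t_1,t)$ is uncountable for all $t > t_1$.

\smallskip
The set $\Lambda_{t_1}$ contains at most one infinite minimal set.
If it contains one, then the elements of $\cL_f$ below $t_1$ form an infinite increasing sequence that converges to~$t_1$.
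\end{theorem}

\begin{proof}
Let $t < t_1$, and let $Z$ be the union of the $\omega$-limit sets of all $y \in \Lambda$ with $\ell_f(y) \le t$.
We show that $Z$ is finite.
Choose $\delta \le \delta_0$ with $C\delta \le \eps_0/4$ and $C\delta \operatorname{Lip}(f) \le (t_1-t)/2$, and suppose that $0 < d(z,z') < \delta/2$ for some $z,z' \in Z$.
Then $d(T^jz,T^jz') > \eps_0$ for some $j \in \mathbb{Z}$.
There are arbitrarily long orbit segments on which $f \le (t+t_1)/2$ and whose two ends are arbitrarily close to~$z$, and likewise for~$z'$.
Take such segments of lengths $k,k' > |j|$, and repeat them $k'$ and $k$ times respectively.
The two resulting blocks have length $kk'$ and are more than $\eps_0$ apart at the time $j \bmod kk'$.
By~(H3), every two-sided sequence of these blocks is followed by an orbit in~$\Lambda_{t_1}$, contradicting $h(\Lambda_{t_1}) = 0$.
Thus $Z$ is a finite union of periodic orbits.
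As $\ell_f(y)$ is the maximum of $f$ on the $\omega$-limit set of~$y$, the set $\cL_f \cap (-\infty,t]$ is finite and consists of values of periodic orbits.
Distinct periodic orbits have distinct values by~(T2).

For $0 < \eta \le h(\Lambda)$, Theorem~\ref{t:entropy} provides a smallest $t(\eta)$ with $h(\Lambda_{t(\eta)}) = \eta$.
The maximum of $f$ on the support of an ergodic measure of maximal entropy for $\Lambda_{t(\eta)}$ equals $t(\eta)$, by the minimality of $t(\eta)$.
Almost every forward orbit is dense in this support, hence $t(\eta) \in \cL_f$.
The numbers $t(\eta)$ are distinct and decrease to~$t_1$ as $\eta \to 0$, which proves the first part.

Let $Y \subseteq \Lambda_{t_1}$ be an infinite minimal set.
By the finiteness of~$Z$, we have $\max_Y f = t_1$.
Since $f$ is injective on~$\Lambda_{t_1}$ and distinct minimal sets are disjoint, $Y$ is unique.
Proposition~\ref{p:main} gives periodic orbits with values smaller than~$t_1$ and arbitrarily close to it.
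\end{proof}

\section{Examples} \label{sec:examples}
\subsection{Toral automorphisms and Pisot units}
Let $T$ be a hyperbolic automorphism of $X = \Lambda = \mathbb{R}^n/\mathbb{Z}^n$, embedded in $\mathbb{R}^{2n}$ as a product of circles.
Then $\cP$ consists of trigonometric polynomials, and Theorems~\ref{t:entropy}, \ref{t:main} and~\ref{t:acc} hold for almost every trigonometric polynomial of any sufficiently large degree.
If $T$ is given by the companion matrix of a Pisot unit~$\alpha$ of degree $n \ge 2$, then every orbit is forward asymptotic to an orbit on the line spanned by $(1,\alpha,\dots,\alpha^{n-1})$, thus
\[
\cL_f = \big\{\limsup\nolimits_{j\to\infty} f(\xi\alpha^j, \xi\alpha^{j+1}, \dots, \xi\alpha^{j+n-1}) \,:\, \xi \in \mathbb{R}\big\}.
\]
These are smooth variants of the multiplicative Lagrange spectrum of \cite{AK21}.

\subsection{Exceptional functions}
Let $Y$ be a minimal set of positive entropy in a surface horseshoe~$\Lambda'$, see \cite{HK67}, and let $g \ge 0$ be a smooth function that vanishes exactly on~$Y$.
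Let $\Lambda'' \subseteq [0,1]^2$ be an affine horseshoe with unstable coordinate~$u$, stable coordinate~$v$ and a fixed point at the origin.
On $\Lambda = \Lambda' \times \Lambda''$, the function $f(z,u,v) = g(z) + u + v$ has $t_0 = 0$ and $\Lambda_0 = Y \times \{(0,0)\}$.
Hence the minimum is not attained on a periodic orbit, and the entropy jumps at~$0$.
However, $Df$ vanishes neither on $E^s$ nor on $E^u$ at any point of~$\Lambda$.
This first-order condition, which is used on surfaces in \cite{CMM18}, can therefore not replace (T1) and~(T2).

\subsection{One-sided shifts}
Consider an affine horseshoe coded by $\{0,1\}^{\mathbb{Z}}$ whose unstable coordinate is $\sum_{j\ge1} a_j3^{-j}$, or $-\sum_{j\ge1} a_j(-3)^{-j}$, and let $f$ be this coordinate.
Then $\cM_f = \cL_f$ is the image of the spectrum of the lexicographic order, or of the alternating lexicographic order.
By \cite[Sections~4.1 and~4.2]{KS23}, there is a single point below the smallest accumulation point in the first case, and an infinite sequence in the second case.
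These functions ignore the past and are not typical.
For all cylinder orders, the smallest accumulation point is eventually periodic or $S$-adic, with substitutions $0 \mapsto 10^j$, $1 \mapsto 10^k$ \cite[Theorem~3]{KS23}.
We have not determined when the infinite minimal set of Theorem~\ref{t:acc} exists, or whether it has a similar description.

\end{document}
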